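\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ff}{\mathbf f}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfi}{\mathbf i}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfn}{\mathbf n}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfy}{\mathbf y}
\newcommand{\bfz}{\mathbf z}
\newcommand{\calf}{\mathcal F}
\newcommand{\calj}{\mathcal J}
\newcommand{\calo}{\mathcal O}
\newcommand{\cals}{\mathcal S}
\newcommand{\frko}{\mathfrak o}
\newcommand{\frkm}{\mathfrak m}
\newcommand{\frkn}{\mathfrak n}
\newcommand{\frkC}{\mathfrak C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
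\newcommand{\Mat}{\mathrm M}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{A short proof of the Ikeda--Yamana lifting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ikeda and Yamana lift Hilbert cusp forms of weight $2\kappa$ to Hilbert--Siegel cusp forms of degree $m$ and weight $\kappa+\frac m2$. We give a simpler proof of their theorem, including the criterion for existence, multiplicity one, the Fourier expansion and the transfer to inner forms.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

This note asks how little is needed to lift a cusp form on $\PGL_2$ to symplectic groups of arbitrary rank. Ikeda \cite{I2} constructed such a lifting for elliptic cusp forms of level one. Ikeda and Yamana \cite{IY} extended it to totally real fields, odd degrees and inner forms. We give a shorter proof of their results.

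Let $F$ be a totally real field, $\A=\A_\infty\times\A_\ff$ its ad\`ele ring and $F^\times_+$ its group of totally positive elements. Let $\psi$ be the character of $\A/F$ that equals $\bfe(x)=e^{2\pi\sqrt{-1}x}$ at each real place. On $F_v^\times$ we have the absolute value $\alpha$, the Hilbert symbol $\chi_t(a)=(t,a)_v$, and the quotient of Weil indices $\gamma(a)=\gamma(\psi_v)/\gamma(\psi_v(a\,\cdot))$. For a character $\mu$ of $F_v^\times$ write $|\mu|=\alpha^{\sigma(\mu)}$.

Let $Sp_m$ be the symplectic group of rank $m$ and $\wt{Sp}_m$ its metaplectic double cover. We lift
\[
\bfm(a)=\begin{pmatrix}a&0\\0&{}^ta^{-1}\end{pmatrix},\qquad
\bfn(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad
J_m=\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\]
to the cover by Rao's section. Let $\jmath$ be the automorphy factor of weight $\frac12$ on $\wt{Sp}_m(\R)$, and put $\bfi=\sqrt{-1}\,1_m$. For a positive definite matrix $\xi$ and $\ell\in\frac12\mathbb Z$ set
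\[
W^{(\ell)}_\xi(g)=(\det\xi)^{\ell/2}\,\bfe(\tr(\xi\, g(\bfi)))\,\jmath(g,\bfi)^{-2\ell}.
\]
If $\ell=(\ell_v)_{v\mid\infty}$ and $\xi$ lies in the set $\Sym_m^+$ of totally positive definite matrices over $F$, the same symbol denotes the product over the real places. The space $\frkC^{(m)}_\ell$ of Hilbert--Siegel cusp forms consists of the smooth functions on $Sp_m(F)\backslash\wt{Sp}_m(\A)$ with an absolutely convergent expansion $\sum_{\xi\in\Sym_m^+}a_\xi(g_\ff)W^{(\ell)}_\xi(g_\infty)$.

Fix integers $\kappa=(\kappa_v)_{v\mid\infty}$ and an irreducible admissible unitary generic representation $\pi_\ff$ of $\PGL_2(\A_\ff)$ with no supercuspidal component. There is a character $\mu=\prod\mu_v$ of $\A_\ff^\times$ such that $\pi_v$ is the irreducible submodule of the principal series $I(\mu_v,\mu_v^{-1})$, where $|\sigma(\mu_v)|<\frac12$ except at finitely many places, at which $\mu_v^2=\alpha$. Let $I_m(\mu_v)$ be the space of smooth functions on $\wt{Sp}_m(F_v)$ with
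\begin{equation}\label{eq:ind}
h(\zeta\,\bfm(a)\bfn(b)g)=\zeta^m\,(\gamma^m\mu_v\alpha^{(m+1)/2})(\det a)\,h(g)\qquad(\zeta=\pm1).
\end{equation}
Under right translation $\varrho$ it has a unique irreducible submodule $A_m(\mu_v)$. Put $A_m(\mu)=\otimes'_vA_m(\mu_v)$, and let $\frkC_{2\kappa}$ be the space of Hilbert cusp forms of weight $2\kappa$ on $\PGL_2$.

\begin{theorem}[{\cite[Theorem 1.1]{IY}}]\label{thm:1}
The representation $A_m(\mu)$ occurs in $\frkC^{(m)}_{\kappa+m/2}$ if and only if
\begin{equation}\label{eq:cond}
\pi_\ff\text{ occurs in }\frkC_{2\kappa}\quad\text{and}\quad \mu(-1)=(-1)^{\sum_v\kappa_v}.
\end{equation}
\end{theorem}

The embedding is described by the Jacquet integrals
\[
\Lambda_\xi(h)=\int_{\Sym_m(F_v)}h(J_m\bfn(b))\,\psi_v(-\tr(\xi b))\,db ,
\]
which stabilize over large lattices. They are normalized by
\begin{equation}\label{eq:norm}
w_\xi(h)=\Lambda_\xi(h)\,\frac{|\det\xi|^{(m+1)/4}}{L(\frac12,\mu_v\chi_{\det\xi})}\;E_m\prod_{j=1}^{[(m+1)/2]}L(2j-1,\mu_v^2),
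\end{equation}
where $E_m=1$ for odd $m$ and $E_m=L(\frac{m+1}2,\mu_v\chi_{(-1)^{m/2}})$ for even $m$. The character in this formula is always the one from which $h$ is induced. For $h=\otimes_vh_v$ and $\xi\in\Sym_m^+$ put
\[
W_\xi(g;h)=W_\xi^{(\kappa+m/2)}(g_\infty)\prod_{v\nmid\infty}w_\xi(\varrho(g_v)h_v).
\]

\begin{theorem}[{\cite[Theorem 1.2]{IY}}]\label{thm:2}
Assume \eqref{eq:cond}. Then $A_m(\mu)$ has multiplicity one in $\frkC^{(m)}_{\kappa+m/2}$. There is a family of complex numbers $(c_t)_{t\in F^\times_+}$ such that, for every $m\ge1$ and $\eta\in F_+^\times$,
\[
h\longmapsto\sum_{\xi\in\Sym_m^+}c_{\eta\det\xi}\,W_\xi(\,\cdot\,;h)
\]
is an equivariant embedding of $A_m(\mu\chi_\eta)$ in $\frkC^{(m)}_{\kappa+m/2}$.
\end{theorem}

A totally indefinite quaternion algebra $D$ over $F$ defines an inner form $G_n$ of $Sp_{2n}$. The preceding definitions carry over to $G_n$, with $m=2n$, with the space $S_n$ of skew hermitian matrices in place of $\Sym_m$, and with the reduced norm $\nu$ in place of $\det$ (see Section \ref{sec:2}).

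\begin{theorem}[{\cite[Theorem 6.1]{IY}}]\label{thm:3}
Assume \eqref{eq:cond}, and let $(c_t)$ be as in Theorem \ref{thm:2}. For every $n\ge1$ and $\eta\in F^\times_+$,
\[
h\longmapsto\sum_{\xi\in S_n^+}c_{\eta\nu(\xi)}\,W_\xi(\,\cdot\,;h)
\]
embeds the representation $A_n(\mu\chi_\eta)$ of $G_n(\A_\ff)$ in the space of cusp forms of weight $\kappa+n$ on $G_n$.
\end{theorem}

As far as we know, the proof in \cite{IY} is the simplest one available. Its method has since been carried to other groups \cite{KY,Y2,Ta}. For even $m$ one can approach existence through Arthur's classification, which is far deeper and gives no Fourier expansion.

We keep the plan of \cite{IY}: write down the Fourier series and reduce its automorphy to rank one along a Jacobi group. This plan goes back to \cite{EZ,I2}. The four technical parts of the proof change as follows.

\smallskip\noindent\emph{Multiplicity one.} The argument of \cite{IY} uses the relation between $c_t$ and central $L$-values, Waldspurger's nonvanishing theorem for quadratic twists, and two lemmas that construct chains of quadratic forms. We use weak approximation for $\SL_2$ (Lemma \ref{lem:dense}) and the isotropy of one quaternary form (\S\ref{ssec:mult}).

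\smallskip\noindent\emph{Automorphy.} We show that each term of the series factors, on the Jacobi group, through a Weil representation. Summing the terms gives the theta decomposition directly. This removes the global integrals against theta functions, their archimedean evaluation, and analytic continuation in $\mu$. One argument covers $Sp_m$, its cover and its inner forms.

\smallskip\noindent\emph{Convergence.} Our proof that $\Lambda_\xi$ stabilizes also says on which lattice it does so. The volume of that lattice replaces the estimates for Jacquet integrals and Siegel series that \cite{IY} imports.

\smallskip\noindent\emph{Inner forms.} Like \cite{IY}, we start from the Saito--Kurokawa theta lift. We read $\Lambda_\xi$ as the Fourier transform of a distribution, so that one computation serves finite and real places alike. Ichino's archimedean calculation \cite{Ic}, the tower property and the Rallis inner product formula are then not needed.

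\smallskip
Besides classical facts on Weil representations and quadratic forms, we quote three results: the structure of the degenerate principal series (Proposition \ref{prop:dps}), the shape of the unramified Siegel series (Proposition \ref{prop:sh}), and the Shimura--Waldspurger correspondence (Theorem \ref{thm:W}). All three precede \cite{IY} and are used there as well. Central $L$-values enter only inside Waldspurger's proof of the third. No statement of \cite{IY} is used. A reader interested only in Theorems \ref{thm:1} and \ref{thm:2} may take $D=F$ below and stop after Section \ref{sec:6}.

\section{Preliminaries}\label{sec:2}

\subsection{Symplectic and quaternionic unitary groups}
We treat two cases together.
\begin{itemize}
\item[(I)] $D=F$ with the trivial involution, $\epsilon=1$ and $r=1$.
\item[(II)] $D$ is a totally indefinite quaternion algebra with its main involution, $\epsilon=-1$ and $r=2$.
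\end{itemize}
Put $m=rn$. On $\Mat_n(D)$ we have the conjugate transpose $a^*$, the reduced norm $\nu$ and the reduced trace $\tau$. Set
\[
J_n=\begin{pmatrix}0&1_n\\-\epsilon1_n&0\end{pmatrix},\qquad G_n=\{g\in\GL_{2n}(D)\mid gJ_ng^*=J_n\}.
\]
Let $S_n=\{b\in\Mat_n(D)\mid b^*=\epsilon b\}$, and let $S_n^\nd$ be its set of invertible elements. Write $\xi[a]=a^*\xi a$ and $\psi^\xi(b)=\psi(\tau(\xi b))$. The elements $\bfm(a)=\diag(a,a^{*-1})$ and $\bfn(b)$, $b\in S_n$, generate a maximal parabolic subgroup $P_n$. Let $\wt G_n$ be $\wt{Sp}_n$ in Case I and $G_n$ in Case II. Unipotent subgroups lift uniquely to $\wt G_n$.

In both cases we define $I_n(\mu_v)$, $\Lambda_\xi$, $w_\xi$, $W_\xi$ and cusp forms as in Section \ref{sec:1}, with $S_n,J_n,\nu,\tau$ in place of $\Sym_m,J_m,\det,\tr$. Recall that $\gamma^2=\chi_{-1}$ and that $\prod_v\gamma(a)=1$ for $a\in F^\times$. In Case II our $I_n(\mu)$ is therefore the representation that \cite{IY} attaches to $\mu\chi_{(-1)^n}$, with the same functionals $w_\xi$.

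\subsection{The split case}
Suppose that $D_v=\Mat_2(F_v)$, and let $B$ be the direct sum of $n$ copies of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Conjugation by $\diag(1,B)$ identifies $G_n(F_v)$ with $Sp_m(F_v)$. It fixes $\bfm(a)$, sends $\bfn(b)$ to $\bfn(bB^{-1})$, and turns the index $\xi$ into the symmetric matrix $B\xi$. We always make this identification at the real places. It defines $W^{(\ell)}_\xi$ and the set $S_n^+$ of totally positive elements of $S_n(F)$.

\subsection{Notation}
At a finite place, $\frko$, $\varpi$ and $q$ are the ring of integers, a uniformizer and the size of the residue field. Let $\calo$ be the completion of a fixed maximal order of $D$. Give $L_0=S_n\cap\Mat_n(\calo)$ volume one; another choice of measure only rescales the embeddings. The dual of a lattice $L\subset S_n$ under $\psi^\xi(b)$ is $L^\perp$.

We call $v$ \emph{good} if $q$ is odd, $\psi_v$ has conductor $\frko$, $D_v$ is split, and $\mu_v$ is unramified with $|\sigma(\mu_v)|<\frac12$. Then $L_0^\perp=L_0$, and $h^0\in I_n(\mu_v)$ denotes the vector equal to $1$ on $G_n(\frko)$. The letter $C$ denotes nonzero constants, which may change from line to line.

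\section{Degenerate Whittaker functions}\label{sec:3}

We fix a place and drop it from the notation. It is finite except in \S\ref{ssec:arch}.

\subsection{Degenerate principal series}
Put $\Wh_\xi(\Pi)=\Hom_{S_n}(\Pi\circ\bfn,\psi^\xi)$. Call $\xi\in S_n^\nd$ \emph{exceptional} for $\mu$ if $\mu=\chi_{\nu(\xi)}\alpha^{1/2}$. This happens for at most one square class of $\nu(\xi)$.

\begin{proposition}\label{prop:dps}
Suppose that $|\sigma(\mu)|<\frac12$ or $\mu^2=\alpha$.
\begin{enumerate}
\item $\dim\Wh_\xi(I_n(\mu))=1$ for every $\xi\in S_n^\nd$.
\item $I_n(\mu)$ has a unique irreducible submodule $A_n(\mu)$. The quotient is the direct sum, possibly empty, of irreducible representations $R(\xi)$ indexed by the equivalence classes of exceptional $\xi$. For $\xi'\in S_n^\nd$, the space $\Wh_{\xi'}(R(\xi))$ is nonzero exactly when $\xi'$ is equivalent to $\xi$.
\end{enumerate}
\end{proposition}

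Part (1) is due to Karel \cite{Ka}; see \cite{Sw} for the cover. Part (2) is due to Kudla and Rallis \cite{KR} and Sweet \cite{Sw} in Case I (see also \cite[\S5]{GQT}), and to Yamana \cite{Y1} in Case II. Here $R(\xi)$ is the space of coinvariants of the Weil representation on $\cals(\Mat_n(D))$ under the isometry group of $\xi$. The last assertion holds because $\{x\mid\xi[x]=\xi'\}$ is empty or a torsor under that group.

\subsection{Jacquet integrals}
Let $\hat f$ denote the Fourier transform of a distribution $f$ on $S_n$, with kernel $\psi^\xi(-b)$. That Jacquet integrals stabilize is known from \cite{Ka}. We need an effective version.

\begin{lemma}\label{lem:stab}
Given an open subgroup $U\subset\GL_n(\calo)$ and a lattice $L_1\subset S_n$, there is an integer $k$ with the following property. Let $f$ be a locally constant function on $S_n$ with $f(aba^*)=f(b)$ for $a\in U$, and let $\xi\in L_1\cap S_n^\nd$. Then $\hat f$ is constant near $\xi$, and
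\[
\hat f(\xi)=\int_Lf(b)\psi^\xi(-b)\,db\qquad\text{whenever }L^\perp\subset\varpi^k\nu(\xi)L_0 .
\]
If $q$ is odd, $U=1+\varpi\Mat_n(\calo)$ and $L_1=L_0$, one can take $k=1$.
\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem, $\nu(\xi)\xi^{-1}$ is bounded for $\xi\in L_1$ and integral for $\xi\in L_0$. Let $\xi'\in\varpi^k\nu(\xi)L_0$ and $y=\xi^{-1}\xi'$. For large $k$, or for $k=1$ in the last case, the binomial series $a=(1+y)^{1/2}$ converges to an element of $U$. Since $y^*\xi=\xi y$, we have $\xi[a]=\xi a^2=\xi+\xi'$. So the orbit $\xi[U]$ is open and contains $\xi+L^\perp$. The distribution $\hat f$ is $U$-invariant, hence constant on this orbit. Now evaluate it on the characteristic function of $\xi+L^\perp$.
\end{proof}

For any character $\mu$ and any $h\in I_n(\mu)$, the lemma applies to $f(b)=h(J_n\bfn(b))$, because $J_n\bfm(a)=\bfm(a^{*-1})J_n$. Thus $\Lambda_\xi(h)=\hat f(\xi)$ is defined, and $\Lambda_\xi\in\Wh_\xi(I_n(\mu))$. Vectors supported in the open cell show that $\Lambda_\xi\neq0$. The $L$-factors in \eqref{eq:norm} are finite and nonzero when $\sigma(\mu)>-\frac12$. A change of variables gives
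\begin{equation}\label{eq:levi}
w_\xi\circ\varrho(\bfm(a))=(\gamma^m\mu^{-1})(\nu(a))\,w_{\xi[a]} .
\end{equation}

\begin{corollary}\label{cor:wh}
Let $\mu$ be as in Proposition \ref{prop:dps}. The restriction of $w_\xi$ spans $\Wh_\xi(A_n(\mu))$, and it is zero exactly when $\xi$ is exceptional. A submodule of $I_n(\mu)$ killed by $w_\xi$ for all exceptional $\xi$ lies in $A_n(\mu)$.
\end{corollary}

\begin{proof}
The functor $\Wh_\xi$ is exact, which gives the first two claims. It also shows that a submodule as in the last claim has no quotient $R(\xi)$. Its image in $I_n(\mu)/A_n(\mu)$ is therefore zero.
\end{proof}

\begin{proposition}[{\cite[Theorem 16.2]{Sh}}]\label{prop:sh}
At a good place, fix $\xi\in L_0\cap S_n^\nd$ and let $\mu$ vary over the unramified characters. Then $w_\xi(h^0)$ is a polynomial in $\mu(\varpi)$. It equals $1$ if $\nu(\xi)$ is a unit.
\end{proposition}

For $m=1$ we need one more value:
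\begin{equation}\label{eq:rankone}
w_t(h^0)=|t|^{1/2}\qquad\text{if $t$ has valuation $0$ or $1$.}
\end{equation}
Indeed, $h^0(J_1\bfn(b))=\mu(b)^{-1}|b|^{-1/2}\int_\frko\psi(bx^2)\,dx$ for $|b|>1$. If $t$ has valuation $1$, then $\frko$ contributes $1$ to $\Lambda_t(h^0)$, the shell $|b|=q^2$ contributes $-\mu(\varpi)^2q^{-1}$, and the other shells contribute $0$. The sum is $L(1,\mu^2)^{-1}$, as required.

\begin{lemma}\label{lem:bound}
Let $\sigma(\mu)>-\frac12$ and $h\in I_n(\mu)$. Then $w_\xi(h)$ vanishes for $\xi$ outside a lattice $L_1$, and $|w_\xi(h)|\le C|\nu(\xi)|^{-(m+1)^2}$. At a good place with $h=h^0$, one can take $L_1=L_0$ and $C=1$.
\end{lemma}

\begin{proof}
The vanishing holds as soon as $\bfn(L_1^\perp)$ fixes $h$. Write $J_n\bfn(b)=\bfn(b')\bfm(a)k$ with $k$ in a fixed compact set, which is $G_n(\frko)$ at a good place. The lower left block of $k$ is $\pm a^*$, so $a$ is bounded. Hence $h(J_n\bfn(b))$ is bounded whenever $\sigma(\mu)\ge-1$, and bounded by $1$ if $h=h^0$. Lemma \ref{lem:stab} gives
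\[
|\Lambda_\xi(h)|\le C|\nu(\xi)|^{-N},\qquad N=\dim S_n=m(m+1)/2,
\]
with $C=q^N$ for $h^0$. This proves the general bound.

For $h^0$ we may assume that $\nu(\xi)$ is not a unit, so that $q\le|\nu(\xi)|^{-1}$. By Proposition \ref{prop:sh} and the maximum principle, it suffices to bound $w_\xi(h^0)$ on the circle $\sigma(\mu)=-\frac34$. There, each of the at most $m+1$ factors $L^{\pm1}$ in \eqref{eq:norm} has absolute value at most $q$. So $|w_\xi(h^0)|\le q^{N+m+1}|\nu(\xi)|^{-N}\le|\nu(\xi)|^{-(m+1)^2}$.
\end{proof}

\subsection{The archimedean case}\label{ssec:arch}
Let $\wt K$ be the stabilizer of $\bfi$ in $\wt{Sp}_m(\R)$. A vector has \emph{weight} $\ell$ if $k\in\wt K$ acts on it by $\jmath(k,\bfi)^{-2\ell}$. The function $W^{(\ell)}_\xi$ has weight $\ell$, and
\begin{equation}\label{eq:levireal}
W^{(\ell)}_\xi(\bfn(b)\bfm(a)g)=\psi^\xi(b)\,\gamma(\det a)^{2\ell}\,W^{(\ell)}_{\xi[a]}(g).
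\end{equation}
Put $h_\ell(g)=\jmath(g,\bfi)^{-2\ell}$. As at the finite places, $\Lambda_\xi(h)$ denotes the Fourier transform of the tempered distribution $b\mapsto h(J_m\bfn(b))$. For $\ell>\frac{m-1}2$, Siegel's integral
\[
\det(Z/\sqrt{-1})^{-\ell}=C\int_{\xi>0}(\det\xi)^{\ell-(m+1)/2}\,\bfe(\tr(\xi Z))\,d\xi ,
\]
taken at $Z=b+g(\bfi)$, shows that for nondegenerate $\xi$
\begin{equation}\label{eq:siegel}
\Lambda_\xi(\varrho(g)h_\ell)=\begin{cases}C(\det\xi)^{(\ell-m-1)/2}\,W^{(\ell)}_\xi(g)&\text{if }\xi>0,\\0&\text{otherwise.}\end{cases}
\end{equation}

\section{Holomorphic cusp forms}\label{sec:4}

\subsection{Fourier series}
A \emph{family} will mean a collection $c=(c_\xi)_{\xi\in S_n^+}$ of complex numbers such that $c_\xi=0$ whenever $\xi$ is exceptional at some finite place. Put
\[
\calf(g;h,c)=\sum_{\xi\in S_n^+}c_\xi W_\xi(g;h).
\]
Call $c$ \emph{convergent} if this series converges absolutely for all $g$ and all $h\in A_n(\mu)$. The convergence is then locally uniform, since $|\bfe(\tr(\xi Z))|$ decreases as $\operatorname{Im}Z$ increases. Let $C_n(\mu)$ be the space of convergent families for which all these series are left invariant under $G_n(F)$.

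The $\xi$-th Fourier coefficient of an equivariant map from $A_n(\mu)$ to cusp forms is a multiple of $\prod_vw_\xi$, by Corollary \ref{cor:wh}. So $c\mapsto\calf(\,\cdot\,;\,\cdot\,,c)$ identifies $C_n(\mu)$ with the space of equivariant maps from $A_n(\mu)$ to cusp forms of weight $\kappa+\frac m2$. As $A_n(\mu)$ is irreducible, each nonzero $c\in C_n(\mu)$ gives an embedding.

By \eqref{eq:levi} and \eqref{eq:levireal}, the series attached to a convergent family are left invariant under $P_n(F)$ if and only if
\begin{equation}\label{eq:equiv}
c_{\xi[a]}=\lambda(\nu(a))\,c_\xi\quad(a\in\GL_n(D)),\qquad\text{where }\lambda(t)=\mu(t)^{-1}\prod_{v\mid\infty}\operatorname{sgn}(t_v)^{\kappa_v}.
\end{equation}

\subsection{The work of Waldspurger}
We write $I^{(1)}$, $A^{(1)}$, $C^{(1)}$ for $I_1$, $A_1$, $C_1$ in Case I. To each infinite-dimensional irreducible unitary representation $\pi_v$ of $\PGL_2(F_v)$, Waldspurger attaches an irreducible genuine representation $\wt\pi_v^+$ of $\wt\SL_2(F_v)$, and a second one $\wt\pi_v^-$ if $\pi_v$ is square integrable. All these representations are pairwise inequivalent.

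\begin{theorem}[\cite{W1,W2}; see also \cite{Ga}]\label{thm:W}\
\begin{enumerate}
\item The space of genuine cusp forms on $\wt\SL_2(\A)$ orthogonal to the theta series in one variable is the multiplicity free sum of the representations $\otimes_v\wt\pi_v^{\epsilon_v}$, where $\pi$ is cuspidal on $\PGL_2(\A)$ and $\prod_v\epsilon_v=\varepsilon(\frac12,\pi)$.
\item For $\pi_v$ and $\mu_v$ as in Section \ref{sec:1}, $A^{(1)}(\mu_v)$ is $\wt\pi_v^-$ if $\mu_v=\alpha^{1/2}$, and is $\wt\pi_v^+$ otherwise.
\item At a real place, the lowest weight modules among the $\wt\pi_v^\pm$ are the $\wt\pi_v^+$ for which $\pi_v$ is a discrete series of weight $2k\ge2$. The lowest weight is $k+\frac12$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:W}
The space $C^{(1)}(\mu)$ has dimension one if \eqref{eq:cond} holds, and is zero otherwise. In the first case every $\kappa_v$ is positive.
\end{corollary}

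\begin{proof}
At a good place, $I^{(1)}(\mu_v)$ is not a constituent of a Weil representation in one variable. So any copy of $A^{(1)}(\mu)$ in the cusp forms is orthogonal to the theta series, and Theorem \ref{thm:W} applies. Let $l$ be the number of places with $\mu_v=\alpha^{1/2}$. Then $\prod_v\epsilon_v=(-1)^l$, while the usual formulas for local root numbers give $\varepsilon(\frac12,\pi)=(-1)^{l+\sum\kappa_v}\mu(-1)$.
\end{proof}

\subsection{The coefficients in degree one}
In this subsection $0\ne c\in C^{(1)}(\mu)$.

\begin{lemma}\label{lem:twist}
For $\eta\in F_+^\times$, the map $(c_t)\mapsto(c_{\eta t})$ is an isomorphism from $C^{(1)}(\mu)$ onto $C^{(1)}(\mu\chi_\eta)$.
\end{lemma}

\begin{proof}
Conjugation by $\diag(1,\eta)$ lifts to an automorphism $g\mapsto g'$ of $\wt\SL_2(\A)$ that preserves $\SL_2(F)$. Locally $\bfn(b)'=\bfn(b/\eta)$ and $\bfm(a)'=\chi_\eta(a)\bfm(a)$. So $h'(g)=h(g')$ defines a bijection from $A^{(1)}(\mu)$ onto $A^{(1)}(\mu\chi_\eta)$. The substitution $b\mapsto\eta b$ gives $w_t(h_v')=C_vw_{\eta t}(h_v)$, where $C_v\neq0$ is independent of $t$ and $h_v$ and equals $1$ for almost all $v$. Together with \eqref{eq:levireal} this yields
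\[
\calf(g'\bfm(\eta_\infty^{-1/2});h,c)=C\sum_tc_{\eta t}W_t(g;h').
\]
The left side is invariant under $\SL_2(F)$. The inverse map is given by $\eta^{-1}$.
\end{proof}

The next proof follows a familiar local-global pattern for Fourier coefficients; compare \cite{Ho}.

\begin{lemma}\label{lem:dense}
Let $\Sigma$ be a finite set of finite places, and let $d_v\in F_v^\times$ for $v\in\Sigma$. There is $t$ with $c_t\ne0$ and $t\notin d_vF_v^{\times2}$ for all $v\in\Sigma$.
\end{lemma}

\begin{proof}
The field $F_v$ has at least four square classes, so there is a non-exceptional $t_v\notin d_vF_v^{\times2}$. Take $h_v\in A^{(1)}(\mu_v)$ with $w_{t_v}(h_v)\neq0$. Replacing $h_v$ by $\int_L\psi(-t_vb)\varrho(\bfn(b))h_v\,db$ for a large lattice $L$, we may assume that $w_t(h_v)=0$ unless $t\in t_vF_v^{\times2}$. Extend these vectors to a nonzero pure tensor $h$. Then $\calf(\,\cdot\,;h,c)\ne0$. Since $\SL_2(F)$ is dense in $\prod_{v\in\Sigma}\SL_2(F_v)$, this function is nonzero at some $g$ whose components in $\Sigma$ are trivial. Any nonzero term of the series at $g$ provides $t$.
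\end{proof}

\begin{lemma}\label{lem:conv}
In both cases and for every $n$, the family $c\circ\nu=(c_{\nu(\xi)})_{\xi\in S_n^+}$ is convergent and satisfies \eqref{eq:equiv}.
\end{lemma}

\begin{proof}
Relation \eqref{eq:equiv} follows from the same relation for $c$. Let $\mathrm N$ be the absolute norm. We claim that $|c_t|\le C\,\mathrm N(t)^{1/2}$ for $t$ in a fixed fractional ideal $\mathfrak a$.

This is Hecke's argument. Let $\Sigma$ be a finite set of finite places outside which $v$ is good and $\mathfrak a$ is integral. For $v\in\Sigma$, fix representatives $u$ of the non-exceptional square classes, and a vector $h_v\in A^{(1)}(\mu_v)$ with $w_u(h_v)\ne0$ for all of them. Put $h_v=h^0$ elsewhere. Given $t\in\mathfrak a$ with $c_t\neq0$, choose an id\`ele $a$ such that $ta_v^2$ is $1$ at the real places, is one of the representatives at $v\in\Sigma$, and has valuation $0$ or $1$ elsewhere. By \eqref{eq:levi} and \eqref{eq:rankone},
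\[
|w_t(\varrho(\bfm(a_v))h_v)|\ge C_v\,|t|_v^{1/2}\,|a_v|^{1-\sigma(\mu_v)},
\]
with $C_v=1$ outside $\Sigma$. Also $|a_v|$ is bounded below, by $1$ outside $\Sigma$. Hence $|W_t(\bfm(a);h)|\ge C\,\mathrm N(t)^{-1/2}$. But $c_tW_t(\bfm(a);h)$ is a Fourier coefficient of the bounded function $\calf(\,\cdot\,;h,c)$. This proves the claim.

Now fix $h\in A_n(\mu)$ and $g$. By Lemma \ref{lem:bound}, only the $\xi$ in a lattice of $S_n(F)$ contribute to $\calf(g;h,c\circ\nu)$. Put $T=\sum_{v\mid\infty}\tr\xi_v$, so that $0<\det\xi_v\le T^m$. By the claim and Lemma \ref{lem:bound}, the $\xi$-th term is $O(T^Me^{-\varepsilon T})$ for some $M$ and some $\varepsilon>0$. The number of totally positive lattice points with $T\le X$ grows polynomially in $X$, so the series converges.
\end{proof}

\section{Fourier--Jacobi modules}\label{sec:5}

\subsection{Weil representations of Jacobi groups}
Let $n\geq2$. Embed $G_{n-1}$ in $G_n$ by the first $n-1$ coordinates and $G_1$ by the last one. Their inverse images in $\wt G_n$ commute. For column vectors $u,y\in X=D^{n-1}$ and $z\in S_{n-1}$, put
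\[
\bfx(u)=\bfm\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad
\bfy(y)=\bfn\begin{pmatrix}0&y\\\epsilon y^*&0\end{pmatrix},\qquad
\bfz(z)=\bfn(z\oplus0).
\]
These generate a unipotent group $H$. The Jacobi group is $\calj=H\rtimes\wt G_1$, and $j\mapsto\bar j$ is its projection to $\wt G_1$. The elements $\bfz(z)$ are central in $\calj$.

Fix $R\in S^+_{n-1}$. At each place the Weil representation $\omega_R$ of $\calj$ acts on $\cals(X)$, with
\begin{align*}
(\omega_R(\bfx(u'))\phi)(u)&=\phi(u+u'),\\
(\omega_R(\bfn(b))\phi)(u)&=\psi^{R[(1,u)]}(b)\,\phi(u)&&(b\in S_n),\\
(\omega_R(\zeta\,\bfm(1\oplus a))\phi)(u)&=\zeta^{m-r}(\gamma^{m-r}\chi_{\nu(R)}\alpha^{(m-r)/2})(\nu(a))\,\phi(ua)&&(a\in D^\times);
\end{align*}
see \cite{We,Ku,I1}. Here $(1,u)$ is the $(n-1)\times n$ matrix with blocks $1_{n-1}$ and $u$. In particular $\bfy(y)$ acts through multiplication by $\psi(2\tau(u^*Ry))$. The element $J_1\in\wt G_1$ acts by a multiple of a Fourier transform, so
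\begin{equation}\label{eq:inv}
\int_X(\omega_R(J_1)\phi)(u)\,du=C\phi(0).
\end{equation}
Globally, $\Theta(\phi)=\sum_{u\in X(F)}\phi(u)$ is invariant under $G_1(F)$.

\subsection{The nonarchimedean case}
The map in the next lemma is adjoint to the Fourier--Jacobi integral of \cite{I1} and \cite[\S7]{IY}. Untwisting by $\omega_R$ is the standard device for representations of Jacobi groups; see \cite{Ws} and \cite[\S2.3]{At}.

\begin{lemma}\label{lem:T}
At each finite place there is a homomorphism of $\calj$-modules $T:A_n(\mu)\to A_1(\mu\chi_{\nu(R)})\otimes\omega_R$ such that, if $T(h)=\sum_lh_l\otimes\phi_l$, then
\begin{equation}\label{eq:T}
w_{R\oplus t}(\varrho(j)h)=|\nu(t)|^{(m-r)/4}\sum_lw_t(\varrho(\bar j)h_l)\,(\omega_R(j)\phi_l)(0)
\end{equation}
for all $t\in S_1^\nd$ and $j\in\calj$. At a good place where $R$ is unimodular, $T(h^0)=h^0\otimes\phi^0$, where $\phi^0$ is the characteristic function of $\calo^{n-1}$.
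\end{lemma}

\begin{proof}
By Lemma \ref{lem:stab}, the integral
\[
\phi_h(u)=\int_{S_{n-1}}h(J_{n-1}\bfz(z)\bfx(u))\,\psi^R(-z)\,dz
\]
stabilizes. It is locally constant in $u$. The element $J_{n-1}$ commutes with $\wt G_1$ and conjugates $\bfy(y)$ to a unipotent element of $P_n$. It follows that $h\mapsto\phi_h$ carries $\varrho(\bfx(u'))$ and $\varrho(\bfn(b))$, $b\in S_n$, to the operators in the first two formulas for $\omega_R$, and that
\[
\phi_{\varrho(\bfm(1\oplus a))h}(u)=(\gamma^m\mu\alpha^{(m+1)/2})(\nu(a))\,\phi_h(ua).
\]
Since $\bfy(y)$ fixes $h$ for small $y$, the function $\phi_h$ has compact support. Define
\[
T(h)(g)=\omega_R(g)^{-1}\phi_{\varrho(g)h}\in\cals(X)\qquad(g\in\wt G_1).
\]
This function of $g$ is locally constant. By the formulas above it transforms on the left under $P_1$ by the quotient of the two characters, which is $(\gamma^r\mu\chi_{\nu(R)}\alpha^{(r+1)/2})\circ\nu$. As $P_1\backslash G_1$ is compact, its values span a finite-dimensional space. Thus $T(h)\in I_1(\mu\chi_{\nu(R)})\otimes\omega_R$. The map $T$ commutes with $\wt G_1$ by construction, and with $H$ because $h\mapsto\phi_h$ does.

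Now $J_n$ and $J_{n-1}J_1$ agree up to the kernel of the cover, and $J_1\bfy(y)J_1^{-1}=\bfx(\pm y)$. Integrating first over $z$ and then over $y$, we obtain
\begin{align*}
\Lambda_{R\oplus t}(h)&=C\int_{S_1}\int_X\phi_{\varrho(J_1\bfn(b))h}(y)\,dy\;\psi^t(-b)\,db\\
&=C\int_{S_1}T(h)(J_1\bfn(b))(0)\,\psi^t(-b)\,db=C\sum_l\Lambda_t(h_l)\phi_l(0).
\end{align*}
The second equality uses \eqref{eq:inv} and $(\omega_R(\bfn(b))\phi)(0)=\phi(0)$ for $b\in S_1$. All integrals are over lattices: choose a large one for $b$, then one for $y$, then one for $z$. Only finitely many translates of $h$ occur at each stage.

The normalizations \eqref{eq:norm} of $w_{R\oplus t}$ and $w_t$ have the same denominator $L(\frac12,\mu\chi_{\nu(R)\nu(t)})$. Their ratio is therefore a constant times $|\nu(t)|^{(m-r)/4}$. After rescaling $T$ we have \eqref{eq:T} for $j=1$, and then for all $j$ by equivariance.

Take the $\phi_l$ linearly independent. If $t$ is exceptional for $\mu\chi_{\nu(R)}$, then $R\oplus t$ is exceptional for $\mu$, and the left side of \eqref{eq:T} vanishes. Taking $j=\bfx(u)g$ and varying $u$ gives $w_t(\varrho(g)h_l)=0$ for all $g$. So $h_l\in A_1(\mu\chi_{\nu(R)})$ by Corollary \ref{cor:wh}.

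In the unramified case, $\phi^0$ spans the $H(\frko)$-fixed vectors of $\omega_R$ and is fixed by $G_1(\frko)$. Hence $T(h^0)$ is a multiple of $h^0\otimes\phi^0$. Formula \eqref{eq:T} with unimodular $t$ shows that the multiple is $1$.
\end{proof}

\subsection{The archimedean case}
At a real place put $\ell=\kappa+\frac m2$ and view all indices as symmetric matrices. The Gaussian $\phi_R(u)=(\det R)^{\ell/2}e^{-2\pi\tr R[(1,u)]}$ has weight $\frac{m-r}2$ in $\omega_R$. For $t>0$ and $j\in\calj$ we have
\begin{equation}\label{eq:Treal}
W^{(\ell)}_{R\oplus t}(j)=\nu(t)^{(m-r)/4}\,W_t^{(\kappa+r/2)}(\bar j)\,(\omega_R(j)\phi_R)(0).
\end{equation}
For $j=\bfx(u)$ this is the definition of $W^{(\ell)}_\xi$. It extends to $j=\bfn(b)\bfm(1\oplus a)\bfx(u)$ by \eqref{eq:levireal}, and then to all $j$ because both sides have weight $\ell$.

Every element of the real group $\wt G_n$ has the form $j\,\bfm(a\oplus1)k$ with $j\in\calj$ and $k\in\wt K$. The point $\bfm(a\oplus1)(\bfi)$ differs from $\bfi$ by a translation in the upper left block. Such translations commute with $\calj$ and do not change its automorphy factor. So for all $\xi$ with upper left block $R$,
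\begin{equation}\label{eq:rest}
W^{(\ell)}_\xi(j\,\bfm(a\oplus1)k)=C(R,a,k)\,W^{(\ell)}_\xi(j).
\end{equation}

\subsection{The global case}

\begin{proposition}\label{prop:red}
Let $c$ be a convergent family that satisfies \eqref{eq:equiv}. Then $c\in C_n(\mu)$ if and only if $c^R=(c_{R\oplus t})_{t\in S_1^+}$ belongs to $C_1(\mu\chi_{\nu(R)})$ for every $R\in S_{n-1}^+$.
\end{proposition}

\begin{proof}
Fix $R$ and $h\in A_n(\mu)$. Apply $\otimes_vT$ to $h$ and insert $\phi_R$ at the real places. The result has the form $\sum_lh_l\otimes\phi_l$, with $h_l\in A_1(\mu\chi_{\nu(R)})$ and linearly independent $\phi_l\in\cals(X(\A))$. Multiply \eqref{eq:T} and \eqref{eq:Treal} over all places. By the product formula,
\[
W_{R\oplus t}(j;h)=\sum_lW_t(\bar j;h_l)\,(\omega_R(j)\phi_l)(0)\qquad(j\in\calj(\A)).
\]
By linear independence, $W_t(g;h_l)$ is a combination of finitely many values $W_{R\oplus t}(\bfx(u)g;h)$, with points $u$ and coefficients independent of $t$. So $\calf(g;h_l,c^R)$ converges absolutely.

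Let $\calf_R(\,\cdot\,;h)$ be the part of $\calf(\,\cdot\,;h,c)$ indexed by the $\xi$ with upper left block $R$. Each such $\xi$ is uniquely $(R\oplus t)\left[\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)\right]$ with $t\in S_1^+$ and $u\in X(F)$. Its term is $c_{R\oplus t}W_{R\oplus t}(\bfx(u)g;h)$. Summing over $t$ and $u$ gives
\begin{equation}\label{eq:theta}
\calf_R(j;h)=\sum_l\calf(\bar j;h_l,c^R)\;\Theta(\omega_R(j)\phi_l).
\end{equation}

Suppose that every $c^R$ lies in $C_1(\mu\chi_{\nu(R)})$, and let $\delta\in G_1(F)$. By \eqref{eq:theta}, $\calf_R(\delta g;h)=\calf_R(g;h)$ for all $h$ and all $g\in\calj(\A)$. This extends to all $g\in\wt G_n(\A)$: absorb $g_\ff$ into $h$ and apply \eqref{eq:rest}. So $\calf=\sum_R\calf_R$ is invariant under $G_1(F)$ and $P_n(F)$. These groups generate $G_n(F)$, since $P_n$ is a maximal parabolic subgroup.

Conversely, let $c\in C_n(\mu)$. Then $\calf_R$ is a Fourier coefficient along $\bfz(S_{n-1})$, so it is invariant under $G_1(F)$. For fixed $g\in\wt G_1(\A)$, the functions $x\mapsto\Theta(\omega_R(xg)\phi_l)$ on $H(\A)$ are linearly independent. Indeed, the integral of $\Theta(\omega_R(\bfy(y)\bfx(u))\phi)$ over $y\in X(F)\backslash X(\A)$ is $\phi(u)$. Hence \eqref{eq:theta} shows that each $\calf(\,\cdot\,;h_l,c^R)$ is invariant under $G_1(F)$.

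The vectors whose series converge and are invariant form a submodule of the irreducible module $A_1(\mu\chi_{\nu(R)})$. If $c^R\ne0$, then $W_{R\oplus t}(\,\cdot\,;h)\neq0$ for some $t$ and $h$. Then some $h_l$ is nonzero, and the submodule is everything.
\end{proof}

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:6}

We are in Case I, so $n=m$. Corollary \ref{cor:W} and Lemma \ref{lem:twist} settle $m=1$. Let $m\ge2$.

\subsection{Construction of the embedding}
Assume \eqref{eq:cond} and take $0\ne c\in C^{(1)}(\mu)$. By Lemma \ref{lem:conv}, the nonzero family $c\circ\det$ is convergent and satisfies \eqref{eq:equiv}. For each $R$, Lemma \ref{lem:twist} gives $(c\circ\det)^R=(c_{t\det R})_t\in C^{(1)}(\mu\chi_{\det R})$. So $c\circ\det\in C_m(\mu)$ by Proposition \ref{prop:red}. The same argument applied to $(c_{\eta t})\in C^{(1)}(\mu\chi_\eta)$ gives all the embeddings in Theorem \ref{thm:2}.

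Conversely, let $0\neq c'\in C_m(\mu)$. By \eqref{eq:equiv}, $c'_\xi\neq0$ for some diagonal $\xi=R\oplus t$. Then $C^{(1)}(\mu\chi_{\det R})\neq0$ by Proposition \ref{prop:red}, and $C^{(1)}(\mu)\ne0$ by Lemma \ref{lem:twist}. Corollary \ref{cor:W} gives \eqref{eq:cond}. This proves Theorem \ref{thm:1}.

\subsection{Multiplicity one}\label{ssec:mult}
Let $c$ span $C^{(1)}(\mu)$, and let $c'\in C_m(\mu)$. Proposition \ref{prop:red} and Lemma \ref{lem:twist} give constants $\beta(R)$ with
\[
c'_{R\oplus t}=\beta(R)\,c_{t\det R}\qquad(R\in\Sym^+_{m-1},\ t\in F^\times_+).
\]
Both $c'$ and $c\circ\det$ satisfy \eqref{eq:equiv}. Therefore
\begin{equation}\label{eq:beta}
\beta(R)=\beta(R')\qquad\text{if }R\oplus t\simeq R'\oplus t'\text{ and }c_{t\det R}\ne0 .
\end{equation}
It suffices to show that $\beta$ is constant on diagonal matrices, for then $c'$ is a multiple of $c\circ\det$. By \eqref{eq:beta}, $\beta$ is symmetric in the diagonal entries. So we need only prove that $\beta(R_0\oplus a)=\beta(R_0\oplus a')$ for $R_0\in\Sym^+_{m-2}$ and $a,a'\in F^\times_+$.

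Put $\Delta=\det R_0$, with $\Delta=1$ if $m=2$. Choose $d\in F_+^\times$ with $c_{\Delta d}\neq0$. The diagonal form $\langle a,ad,-a'\rangle$ is isotropic at all places outside a finite set $\Sigma$ of finite places. By Lemma \ref{lem:dense} there is $d'\in F^\times_+$ such that $c_{\Delta d'}\ne0$ and $dd'$ is a nonsquare at each $v\in\Sigma$. The form
\[
\langle a,\ ad,\ -a',\ -a'd'\rangle
\]
is then isotropic at every place, because an anisotropic quaternary form over a $p$-adic field has square determinant. By the Hasse--Minkowski theorem, the definite forms $\langle a,ad\rangle$ and $\langle a',a'd'\rangle$ represent a common $u\in F^\times_+$. Thus $\langle a,ad\rangle\simeq\langle u,ud\rangle$ and $\langle a',a'd'\rangle\simeq\langle u,ud'\rangle$. Two applications of \eqref{eq:beta} give
\[
\beta(R_0\oplus a)=\beta(R_0\oplus u)=\beta(R_0\oplus a').
\]
This completes the proof of Theorem \ref{thm:2}.\qed

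\section{Transfer to inner forms}\label{sec:7}

We are in Case II. In view of Proposition \ref{prop:red}, the main task is the case $n=1$. To keep the two groups apart, we write $\frkm(a)$, $\frkn(u)$, $J$ for the standard elements of $\wt\SL_2$, and $N$ for the group of all $\frkn(u)$.

\subsection{The Schr\"odinger model and the mixed model}
Let $V$ be the space of matrices $[p,x,p']=\left(\begin{smallmatrix}p&x\\-x&p'\end{smallmatrix}\right)$ with $p,p'\in F$ and $x\in S_1$. It carries the quadratic form $Q=pp'-\nu(x)$. The group $G_1$ acts on $V$ by the isometries $Y\mapsto gYg^*$:
\begin{align*}
\bfm(a)[p,x,p']&=[\nu(a)p,\ axa^{-1},\ \nu(a)^{-1}p'],\qquad J_1[p,x,p']=[p',-x,p],\\
\bfn(b)[p,x,p']&=[p-\tau(bx)+p'\nu(b),\ x+p'b,\ p'].
\end{align*}
Put $e=[1,0,0]$. The Weil representation $\omega$ of $\wt\SL_2\times G_1$ on $\cals(V)$ satisfies
\[
(\omega(\frkn(u)\frkm(a),g)\Phi)(Y)=\psi(uQ(Y))\,\gamma(a)|a|^{5/2}\,\Phi(a\,g^{-1}Y).
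\]
Let $\omega_0$ be the Weil representation of $\wt\SL_2$ attached to $(S_1,-\nu)$. For $s\in\wt\SL_2$, $x\in S_1$ and a row vector $y=(y_1,y_2)$, put
\[
\Phi_s(x;y)=\int(\omega(s)\Phi)([p,x,y_1])\,\psi(py_2)\,dp .
\]
The standard formula for the mixed model is $\Phi_{s's}(\,\cdot\,;y)=\omega_0(s')\Phi_s(\,\cdot\,;ys')$. In particular
\begin{align}
\Phi_{\frkn(u)\frkm(a)s}(x;y)&=\psi(-u\nu(x))\,\gamma(a)|a|^{3/2}\,\Phi_s(ax;\,ay_1,\,a^{-1}(y_2+uy_1)),\label{eq:mix1}\\
\Phi_{Js}(-b;1,0)&=C\int_{S_1}\Phi_s(-\xi;0,1)\,\psi^\xi(b)\,d\xi .\label{eq:mix2}
\end{align}

\subsection{Compatibility of Jacquet integrals}
Fix a place. If it is finite, let $h\in A^{(1)}(\mu)$. If it is real, let $\kappa\ge1$, $\mu=\operatorname{sgn}^\kappa\alpha^{\kappa-1/2}$ and $h=h_{\kappa+1/2}$. Then $h\in I^{(1)}(\mu)$, where the induced spaces are again defined by \eqref{eq:ind}. At finite places the next lemma is essentially \cite[Lemmas 9.1--9.3]{IY}. We run that computation with distributions, which makes it valid at real places too.

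\begin{lemma}\label{lem:gamma}
For $\Phi\in\cals(V)$, the integral
\[
f(g)=\int_{N\backslash\SL_2}h(s)\,(\omega(s,g)\Phi)(e)\,ds
\]
defines an element of $I_1(\mu)$. For $\xi\in S_1^\nd$,
\[
\Lambda_\xi(f)=C\int_{N\backslash\SL_2}\Lambda_{\nu(\xi)}(\varrho(s)h)\,\Phi_s(-\xi;0,1)\,ds ,
\]
where $C$ is independent of $h$, $\Phi$ and $\xi$.
\end{lemma}

\begin{proof}
Use Iwasawa coordinates $s=\frkn(u)\frkm(a)k$, with measure $|a|^{-2}du\,d^\times a\,dk$. Both the integral defining $f$ and $\int_{\SL_2}|h(s)|\sup_x|\Phi_s(x;1,0)|\,ds$ are dominated by $\int|a|^{\sigma(\mu)+3/2}(1+|a|)^{-M}d^\times a$ for every $M$. So they converge. The substitution $s\mapsto\frkm(\nu(a))s$ gives $f(\bfm(a)g)=(\gamma^2\mu\alpha^{3/2})(\nu(a))f(g)$, and $\bfn(b)$ fixes $e$. Thus $f\in I_1(\mu)$.

We have $(J_1\bfn(b))^{-1}e=[\nu(b),-b,1]$. By Fourier inversion and \eqref{eq:mix1}, the value of $\omega(s)\Phi$ at this point is $\int\Phi_{\frkn(u)s}(-b;1,0)\,du$. Therefore
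\[
f(J_1\bfn(b))=\int_{\SL_2}h(s)\Phi_s(-b;1,0)\,ds=\int_{\SL_2}h(Js)\Phi_{Js}(-b;1,0)\,ds .
\]
Let $\varphi\in C_c^\infty(S_1^\nd)$. By \eqref{eq:mix2} and \eqref{eq:mix1}, the Fourier transform of this bounded function of $b$ takes on $\varphi$ the value
\[
C\int_{N\backslash\SL_2}\int h(J\frkn(u)s)\int_{S_1}\psi(-u\nu(\xi))\,\Phi_s(-\xi;0,1)\varphi(\xi)\,d\xi\,du\,ds .
\]
The map $\nu$ is a submersion on $S_1^\nd$. So it pushes $\Phi_s(-\xi;0,1)\varphi(\xi)\,d\xi$ forward to a test function on $F_v^\times$, whose Fourier transform is the innermost integral. By the definition of $\Lambda$, the two inner integrals together equal
\[
\int_{S_1}\Lambda_{\nu(\xi)}(\varrho(s)h)\,\Phi_s(-\xi;0,1)\varphi(\xi)\,d\xi .
\]
It remains to exchange the integrals over $s$ and $\xi$. By \eqref{eq:mix1}, uniformly for $\xi$ in the support of $\varphi$, the function $a\mapsto\Phi_{\frkm(a)k}(-\xi;0,1)$ has compact support in $F_v^\times$ at a finite place. At a real place it decreases rapidly at $0$ and $\infty$, while $\Lambda_{\nu(\xi)}(\varrho(s)h)$ is bounded by \eqref{eq:siegel}. So the exchange is allowed.
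\end{proof}

Suppose that the place is finite. The normalizations of $w_\xi$ and $w_{\nu(\xi)}$ differ by a constant times $|\nu(\xi)|^{1/4}$. So a suitable constant multiple $\Gamma(h\otimes\Phi)$ of $f$ satisfies
\begin{equation}\label{eq:gammafin}
w_\xi(\varrho(g)\Gamma(h\otimes\Phi))=|\nu(\xi)|^{1/4}\int_{N\backslash\SL_2}w_{\nu(\xi)}(\varrho(s)h)\,(\omega(g)\Phi)_s(-\xi;0,1)\,ds .
\end{equation}
At a good place, give the image of $\SL_2(\frko)$ in $N\backslash\SL_2$ volume one, and let $\Phi^0$ be the characteristic function of $V\cap\Mat_2(\calo)$. For $h^0$, $\Phi^0$, $g=1$ and unimodular $\xi$, the integrand is the characteristic function of that image, by \eqref{eq:mix1}. Hence $\Gamma(h^0\otimes\Phi^0)$ is the normalized spherical vector.

At any finite place, choose $\xi$ and $h$ with $w_{\nu(\xi)}(h)\ne0$. This is possible because $\nu(S_1^\nd)$ contains at least three square classes. Take $\Phi$ with $\Phi_1(x;y)=\phi(x)\phi'(y)$, where $\phi(-\xi)\neq0$ and $\phi'$ is the characteristic function of a small neighbourhood of $(0,1)$. Since $s\mapsto(0,1)s$ identifies $N\backslash\SL_2$ with $F_v^2\smallsetminus\{0\}$, the integral \eqref{eq:gammafin} is nonzero at $g=1$. The image of $\Gamma$ is thus a nonzero submodule of $I_1(\mu)$. In particular \emph{it contains $A_1(\mu)$}.

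Suppose now that the place is real. Under the stabilizer $K\simeq\mathrm U(2)$ of $\bfi$, we have $V=V^+\oplus V^-$. Here $V^+$ is positive definite of dimension $3$, and $V^-$ is a negative definite plane that $K$ rotates through the determinant. Let $z$ be a nonzero complex-valued linear form on $V$ that vanishes on $V^+$ and has weight $1$ under $K$. We use the classical Schwartz function (cf.\ \cite{Od})
\[
\Phi^\infty(Y)=z(Y)^{\kappa+1}e^{-2\pi(Q(Y^+)-Q(Y^-))}.
\]
It has weight $\kappa+1$ for $G_1$. As $z^{\kappa+1}$ is harmonic on $V^-$, its weight for $\wt\SL_2$ is $\frac32-(\kappa+2)=-\kappa-\frac12$. So the function $f$ of Lemma \ref{lem:gamma} equals $f(1)h_{\kappa+1}$, and
\[
f(1)=C\int_0^\infty a^{\kappa+1}\Phi^\infty(ae)\,d^\times a .
\]
This is nonzero, because $z(e)\ne0$ for the isotropic vector $e$. Apply Lemma \ref{lem:gamma} to $\omega(g)\Phi^\infty$, and use \eqref{eq:siegel} for $m=1$ and $m=2$. We get
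\begin{equation}\label{eq:gammareal}
\nu(\xi)^{1/4}\int_{N\backslash\SL_2}W^{(\kappa+1/2)}_{\nu(\xi)}(s)\,(\omega(g)\Phi^\infty)_s(-\xi;0,1)\,ds=\begin{cases}CW^{(\kappa+1)}_\xi(g)&\text{if }\xi>0,\\0&\text{if }\xi<0.\end{cases}
\end{equation}

\subsection{The Saito--Kurokawa lifting}
The unfolding in the next proof is that of \cite{PS,W2}.

\begin{proposition}\label{prop:SK}
If $c\in C^{(1)}(\mu)$, then $c\circ\nu\in C_1(\mu)$.
\end{proposition}

\begin{proof}
We may assume that $c\neq0$, so that every $\kappa_v\ge1$. Take pure tensors $h\in A^{(1)}(\mu)$ and $\Phi_\ff\in\cals(V(\A_\ff))$, and put $\Phi=\Phi_\ff\otimes\bigotimes_{v\mid\infty}\Phi^\infty$. The smooth function
\[
\theta(g)=\int_{\SL_2(F)\backslash\SL_2(\A)}\calf(s;h,c)\sum_{Y\in V(F)}(\omega(s,g)\Phi)(Y)\,ds
\]
is left invariant under $G_1(F)$. By Poisson summation, the inner sum is the sum of $(\omega(g)\Phi)_s(x;y)$ over $x\in S_1(F)$ and $y\in F^2$. The sum of the absolute values has moderate growth on a Siegel set, locally uniformly in $g$, while $\calf$ decreases rapidly. This justifies the rearrangements below.

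The terms with $y=0$ contribute $\int\calf(s;h,c)\sum_x(\omega_0(s)\phi)(x)\,ds$ for some $\phi\in\cals(S_1(\A))$. We show that this is zero. View it as a continuous functional of the component of $\phi$ at one real place $v$. It kills the vectors of weight other than $-\kappa_v-\frac12$. It also kills the image of the lowering operator $\mathcal L$, because $\mathcal L\calf=0$. The form $-\nu$ has signature $(2,1)$. The Fock model identifies a dense subspace of $\cals(S_1(F_v))$ with $\CC[z_1,z_2,z_3]$, where $z_1^iz_2^jz_3^k$ has weight $i+j-k+\frac12$ and, after scaling the variables, $\mathcal L=\partial_1^2+\partial_2^2-z_3^2$. If $p(z_1,z_2)$ is homogeneous and $pz_3^k$ has weight $-\kappa_v-\frac12$, then $k\ge\deg p+2$, and
\[
pz_3^k\equiv(\partial_1^2p+\partial_2^2p)\,z_3^{k-2}\pmod{\operatorname{Im}\mathcal L}.
\]
By induction on $\deg p$, all these vectors lie in the image of $\mathcal L$. So the functional is zero.

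The vectors $y\ne0$ form the orbit of $(0,1)$, whose stabilizer is $N(F)$. Hence
\[
\theta(g)=\int_{N(F)\backslash\SL_2(\A)}\calf(s;h,c)\sum_{\xi\in S_1(F)}(\omega(g)\Phi)_s(-\xi;0,1)\,ds .
\]
Replacing $g$ by $\bfn(b)g$ multiplies the $\xi$-th term by $\psi^\xi(b)$. So this term gives the $\xi$-th Fourier coefficient of $\theta$. Integrate it first over $N(F)\backslash N(\A)$, using \eqref{eq:mix1}. The result is zero unless $\nu(\xi)\in F^\times_+$, and then it is
\[
c_{\nu(\xi)}\int_{N(\A)\backslash\SL_2(\A)}W_{\nu(\xi)}(s;h)\,(\omega(g)\Phi)_s(-\xi;0,1)\,ds .
\]
This integral is the product of the local integrals in \eqref{eq:gammafin} and \eqref{eq:gammareal}. The factors $|\nu(\xi)|_v^{1/4}$ cancel by the product formula. Thus
\[
\theta(g)=C\,\calf(g;\Gamma(h\otimes\Phi_\ff),c\circ\nu),\qquad\Gamma=\otimes_v\Gamma_v .
\]
The span of the vectors $\Gamma(h\otimes\Phi_\ff)$ contains $A_1(\mu)$, so $c\circ\nu\in C_1(\mu)$.
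\end{proof}

\subsection{End of the proof of Theorem \ref{thm:3}}
Let $0\neq c\in C^{(1)}(\mu)$. By Lemma \ref{lem:twist} we may assume that $\eta=1$. For $n=1$, Proposition \ref{prop:SK} gives $c\circ\nu\in C_1(\mu)$. For $n\ge2$ and $R\in S_{n-1}^+$, Lemma \ref{lem:twist} and Proposition \ref{prop:SK} give
\[
(c\circ\nu)^R=(c_{\nu(R)\nu(t)})_t\in C_1(\mu\chi_{\nu(R)}).
\]
So $c\circ\nu\in C_n(\mu)$ by Lemma \ref{lem:conv} and Proposition \ref{prop:red}.

It remains to check that $c\circ\nu\neq0$. Fix $R\in S^+_{n-1}$, taken to be empty if $n=1$. By Lemma \ref{lem:dense} there is $t\in F^\times_+$ such that $c_{\nu(R)t}\ne0$ and $-t$ is a nonsquare at every place where $D$ ramifies. Then $F(\sqrt{-t})$ embeds in $D$, so $t=\nu(x)$ for some $x\in S_1(F)$. This $x$ is definite at each real place. Replacing $x$ by $a^{-1}xa=\nu(a)^{-1}x[a]$ changes its sign exactly where $\nu(a)<0$. By weak approximation in $D$ we can therefore arrange that $x\in S_1^+$. Then $R\oplus x\in S_n^+$ and $c_{\nu(R\oplus x)}\neq0$.\qed

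\begin{thebibliography}{99}

\bibitem{At} H. Atobe, \emph{A theory of Miyawaki liftings: the Hilbert--Siegel case}, Math. Ann. 376 (2020), 1467--1535.

\bibitem{EZ} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Progr. Math. 55, Birkh\"auser, 1985.

\bibitem{Ga} W. T. Gan, \emph{The Saito--Kurokawa space of $\mathrm{PGSp}_4$ and its transfer to inner forms}, in: Eisenstein series and applications, Progr. Math. 258, Birkh\"auser, 2008.

\bibitem{GQT} W. T. Gan, Y. Qiu and S. Takeda, \emph{The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. 198 (2014), 739--831.

\bibitem{Ho} R. Howe, \emph{Automorphic forms of low rank}, in: Noncommutative harmonic analysis and Lie groups, Lecture Notes in Math. 880, Springer, 1981.

\bibitem{Ic} A. Ichino, \emph{Pullbacks of Saito--Kurokawa lifts}, Invent. Math. 162 (2005), 551--647.

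\bibitem{I1} T. Ikeda, \emph{On the theory of Jacobi forms and Fourier--Jacobi coefficients of Eisenstein series}, J. Math. Kyoto Univ. 34 (1994), 615--636.

\bibitem{I2} T. Ikeda, \emph{On the lifting of elliptic cusp forms to Siegel cusp forms of degree $2n$}, Ann. of Math. 154 (2001), 641--681.

\bibitem{IY} T. Ikeda and S. Yamana, \emph{On the lifting of Hilbert cusp forms to Hilbert--Siegel cusp forms}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 53 (2020). Our numbering and comparisons refer to arXiv:1512.08878.

\bibitem{Ka} M. Karel, \emph{Functional equations of Whittaker functions on $p$-adic groups}, Amer. J. Math. 101 (1979), 1303--1325.

\bibitem{KY} H. H. Kim and T. Yamauchi, \emph{Higher level cusp forms on the exceptional group of type $E_7$}, arXiv:1711.03785.

\bibitem{Ku} S. Kudla, \emph{Splitting metaplectic covers of dual reductive pairs}, Israel J. Math. 87 (1994), 361--401.

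\bibitem{KR} S. Kudla and S. Rallis, \emph{Ramified degenerate principal series representations for $Sp(n)$}, Israel J. Math. 78 (1992), 209--256.

\bibitem{Od} T. Oda, \emph{On modular forms associated with indefinite quadratic forms of signature $(2,n-2)$}, Math. Ann. 231 (1977), 97--144.

\bibitem{PS} I. Piatetski-Shapiro, \emph{On the Saito--Kurokawa lifting}, Invent. Math. 71 (1983), 309--338.

\bibitem{Sh} G. Shimura, \emph{Arithmeticity in the theory of automorphic forms}, Math. Surveys Monogr. 82, Amer. Math. Soc., 2000.

\bibitem{Sw} W. J. Sweet, \emph{Functional equations of $p$-adic zeta integrals and representations of the metaplectic group}, preprint, 1995.

\bibitem{Ta} N. Takeda, \emph{Even-degree Hermitian Ikeda lifts via Fourier--Jacobi descent}, arXiv:2609.17396.

\bibitem{W1} J.-L. Waldspurger, \emph{Correspondance de Shimura}, J. Math. Pures Appl. 59 (1980), 1--132.

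\bibitem{W2} J.-L. Waldspurger, \emph{Correspondances de Shimura et quaternions}, Forum Math. 3 (1991), 219--307.

\bibitem{We} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964), 143--211.

\bibitem{Ws} M. Weissman, \emph{The Fourier--Jacobi map and small representations}, Represent. Theory 7 (2003), 275--299.

\bibitem{Y1} S. Yamana, \emph{Degenerate principal series representations for quaternionic unitary groups}, Israel J. Math. 185 (2011), 77--124.

\bibitem{Y2} S. Yamana, \emph{On the lifting of Hilbert cusp forms to Hilbert--Hermitian cusp forms}, Trans. Amer. Math. Soc. 373 (2020), 5395--5438.

\end{thebibliography}

\end{document}
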